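# Learning on the Grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents on the infinite square grid hold bounded private signals about a binary state, observe their four neighbors, and choose when, if ever, to take an irreversible action. It is known that on the line no amount of patience lets them learn the state. We show that on the grid they can learn it. For any target accuracy, sufficiently patient agents have an equilibrium in which every agent eventually acts correctly with at least that probability. The result covers symmetric binary signals and, more generally, all signals whose most favorable realization has positive probability and is at least as strong as the least favorable one.

## 1 Introduction

Many decisions can be postponed but not reversed. A farmer who is unsure about an irrigation system can watch the adjoining farms for another season before installing it. Her neighbors can do the same, and if all of them wait, no one learns anything.

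Hann-Caruthers, Pan and Tamuz (2024) ask on which networks patient agents overcome this problem. On the line they cannot: the probability of a mistake is bounded away from zero over all discount factors and all equilibria. On directed regular trees, which grow exponentially, they can. That paper leaves general networks open. The square grid, with its cycles, low degree and polynomial growth, is a basic case that its results do not reach.

We show that patient agents can learn on the grid. Cycles matter in two ways. They let a wave of adoption pass an agent who declines to join it, so that one bad signal need not stop the wave. They also let an agent's neighbors surround her, which leaves her nothing to wait for.

An example conveys the idea. Adoption pays $1$ in the high state and $-1$ in the low state. Signals are binary and correct with probability $2/3$, so a good signal doubles the odds of the high state and a bad signal halves them. Suppose everyone expects conclusive news from afar, at a date discounted by $1/2$. An agent with odds $\Theta$ compares $\Theta-1$ from adopting now with $\Theta/2$ from waiting. Her threshold is therefore $2$.

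**A Row of Agents.** Three agents share public odds of $4$, and each adopts if and only if her signal is good. If any of them adopts, the neighbors of all three soon follow. An agent with a good signal can gain from waiting only when both others stay put. Her odds are then $4\cdot2\cdot(1/2)^2=2$, exactly the threshold, so she is willing to adopt at once.

No one in the row adopts with probability $1/27$ in the high state and $8/27$ in the low state. In that event the public odds fall to $1/2$, and even an onlooker with a good signal waits. Otherwise they rise to $4\cdot26/19\approx5.5$. A wave that passes many suitable rows becomes very strong evidence.

**Walls.** An onlooker who sees *which* agent adopted knows more than the later rows do, and she may adopt even after one of them stops the wave. The rows must therefore be hidden. We hide them behind walls of agents who have already adopted, since such agents transmit nothing further. These agents adopt on schedule because any delay causes all their neighbors to adopt, whatever the state.

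Finally, the news from afar has to come from somewhere. In equilibrium it comes from other copies of the same structure.

### 1.1 Overview of the Paper

Section 2 presents the model. Section 3 states the theorem and describes a finite structure, called a *machine*, that turns one good signal into strong evidence. Section 4 places machines across the plane and sets their mixing probabilities. Section 5 completes the strategies and verifies incentives. Section 6 discusses the literature, and Section 7 states what remains open.

## 2 Setup

The model is that of Hann-Caruthers, Pan and Tamuz (2024). There is an agent at each cell of $\mathbb Z^2$, and she observes the four adjacent cells. We write $|\cdot|$ for the $\ell^1$ norm. The state is $H$ or $L$ with equal probability, and $\mathbb P_H,\mathbb P_L$ denote the conditional probabilities. The *likelihood ratio* of an event is its $\mathbb P_H$-probability divided by its $\mathbb P_L$-probability.

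**Signals.** Private signals are i.i.d. given the state. An agent's *type* $\ell$ is the likelihood ratio of her signal. Its essential infimum and supremum satisfy $0<m<1<M<\infty$. We call $M$ the *top type*.

**Timing and Payoffs.** In each period $t=0,1,\ldots$, an agent who has not adopted sees her neighbors' earlier actions (her *history*) and decides whether to adopt. If she adopts in period $\tau$, she receives $\delta^\tau$ in state $H$ and $-\delta^\tau$ in state $L$. Never adopting yields $0$. Equilibrium means Bayes–Nash equilibrium, with private randomization allowed. Agent $i$ is *eventually correct* with probability
$$p_i=\tfrac12\mathbb P_H(\tau_i<\infty)+\tfrac12\mathbb P_L(\tau_i=\infty).$$

**Agent's Problem.** An agent's *waiting process* is the play that results when she never adopts and the others follow their strategies. She chooses a stopping time of her history in this process to maximize
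$$\ell\,\mathbb E_H[\delta^\tau]-\mathbb E_L[\delta^\tau].$$
Her *odds* are $\ell$ times the likelihood ratio of her history. Adopting at odds below $1$ is never optimal. If the top type weakly prefers some way of waiting to adopting at once, so does every other type.

The next lemma is a form of Bernanke's (1983) bad news principle.

**Lemma 1.** *At a period-$t$ history, adopting at once is optimal if either of the following holds almost surely in the agent's waiting process:*

*(a) her odds remain at least $1$ forever;*

*(b) for some fixed $t'>t$, her odds remain at least $1/(1-\delta^{t'-t})$ through period $t'$.*

*Proof.* See Appendix A.2.

**Signal Assumptions.**

**Assumption 1.** *The top type has positive probability, and $mM\ge1$.*

Every symmetric signal with finitely many values satisfies the assumption. In particular, so does the symmetric binary signal, which is the leading example in Hann-Caruthers, Pan and Tamuz (2024).

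## 3 Learning in Equilibrium

**Theorem 1 (Learning on the Grid).** *Suppose Assumption 1 holds. For every $\eta>0$ there are $\eta'>0$ and $\delta_0<1$ such that, for every $\delta\in(\delta_0,1)$, some equilibrium satisfies*
$$1-\eta\le p_i\le1-\eta'\qquad\text{for every } i\in\mathbb Z^2.$$

The lower bound is the main result. The upper bound shows that patience permits learning without forcing it, since $\eta'$ does not depend on $\delta$. The proof is completed in Section 5.

### 3.1 Machines

Use the rotated coordinates $u=x_1+x_2+1$ and $v=x_1-x_2$. Cells are the integer pairs with $u+v$ odd, and the neighbors of $(u,v)$ are $(u\pm1,v\pm1)$. We call the two with smaller $u$ its *predecessors* and the other two its *successors*.

Fix even integers $b\ge100$ and $S>b$, and an integer $J\ge2$. Put $E=20b+100bJ$. The *frame* consists of the cells in the following closed rectangles.

| Part | Range of $u$ | Range of $v$ |
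|---|---|---|
| stem | $[-S,0]$ | $[-b,b]$ |
| base | $[0,b]$ | $[-5b,5b]$ |
| walls | $[0,E]$ | $[4b,5b]$ and $[-5b,-4b]$ |
| arm | $[2b,3b]$ | $[-2b,4b]$ |
| piston | $[2b,20b]$ | $[-2b,2b]$ |

Agents in the frame are *workers*. The worker $(1-S,0)$ is the *seed*. The *chamber* consists of the non-workers with $0<u\le E$ and $|v|<4b$. Its open end is the *mouth*.

Let $u_k=20b+1+100b(k-1)$. *Row* $1$ consists of the cells with $u=u_1$ and $|v|\le b$. For $2\le k\le J$, row $k$ consists of all chamber cells with $u=u_k$. Agents in rows are *sensors*. Let $C_1$ be the set of chamber cells with $u<u_2$, and for $2\le k\le J$ let $C_k$ be those with $u_k\le u<u_{k+1}$.

```
             ######################################
             ##  ##                o        o
             ##  ###########       o        o
 *#############  ###########o      o        o        mouth
             ##  ###########       o        o
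             ##                    o        o
             ######################################
     stem   base   piston  row 1  row 2    row 3
```
*Figure 1: A machine, not to scale. The seed is \*, other workers are #, and sensors are o.*

Let $d(w)$ be the distance from the seed to worker $w$ within the frame. The detour through the arm gives the walls a head start over the piston.

**Lemma 2.** *There is an integer $a$, with $S\le a\le S+12b$, such that $d(w)=a+u$ on the part of the piston with $u\ge8b$. Moreover, $d(w)\le a+20b$ on the whole piston, and*
$$d(w)\le a+\max\{u,20b\}-b+6\quad\text{on the rest of the frame.}$$

*Proof.* See Appendix A.3.

### 3.2 The Script

Let $t_k=a+u_k$. Some agents have *cues*, which are neighbors expected to adopt on given dates. The cues of a non-worker are her worker neighbors $w$, with dates $d(w)$. A sensor in row $k\ge2$ has no worker neighbors; her cues are her two predecessors, with date $t_k-1$. Workers have no cues.

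The *script* tells an agent to adopt in period $t$ in exactly three cases.

1. A neighbor adopted in period $t-1$, and this was not a cue adopting on its date.
2. One of her cues has adopted on its date, and another has let its date pass.
3. She *fires*. A top-type seed fires in period $0$ with a prescribed probability in $(0,1)$. So does a top-type sensor of row $k$ in period $t_k$, provided her cues adopted on their date.

Rule 2 applies only after a deviation. An agent is *triggered* when rule 1 first applies to her. A *relay* is any chamber cell with $u<u_J+10b$.

**Proposition 1 (Nothing to Wait For).** *Suppose all agents follow the script for a single machine, and the seed fires.*

*(a) Each worker $w$ adopts at $d(w)$. If a sensor of row $k$ fires, the cells of $C_k$ with $u\ge u_k+8b$ adopt at $a+u$, and the rest of $C_k$ adopts by $t_k+40b$. If none fires, no non-worker adopts from $t_k$ on.*

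*(b) In the waiting process of a worker other than the seed, all her neighbors adopt at nonrandom finite dates.*

*(c) In the waiting process of a relay in $C_k$, if a sensor of row $k$ fires, then all her neighbors adopt, at dates that depend only on which sensors of row $k$ fire.*

*Proof.* See Appendix A.4.

The *outcome* of a machine is $\omega=0$ if the seed does not fire, $\omega=k$ if the wave stops at row $k$, and *success* if it passes all rows. After a success the wave leaves the mouth and spreads by rule 1. We call this a *flood*.

Let $\lambda_k$ be the likelihood ratio of the event that the wave reaches row $k$. Thus $\lambda_1=M$, and $K=\lambda_{J+1}$ is the likelihood ratio of success. For a sensor $j$ in row $k$, let $\mu_j<1$ be the likelihood ratio of her not firing when cued. Define
$$\Theta_j=M\lambda_k\prod_{i\in\text{row }k,\ i\ne j}\mu_i.\tag{1}$$
These are her odds if she is the top type and no one else in her row fires.

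## 4 Placing the Machines

A top-type seed must be willing to fire while top types elsewhere wait. Her one disadvantage is that, if she waits, her own machine cannot inform her. We choose the locations so that this disadvantage is decisive.

Mark each point of a lattice $\Lambda\subset\mathbb R^2$ independently with probability $q$. Let $W_q(x)$ be the expectation of $e^{-D}$, where $D$ is the distance from $x$ to the nearest marked point. Define $W_q^-(x)$ in the same way, with the origin left unmarked.

**Lemma 3.** *For every $\bar q\in(0,1)$ there are a lattice $\Lambda$ and numbers $0<q_-<q_+<\bar q$ with the following properties.*

*(a) $W^-_{q_-}(0)<1-1/M<W^-_{q_+}(0)$, and $\min_xW_{q_-}(x)>1-1/M$.*

*(b) There are arbitrarily large $R$ such that, for each $g\in\Lambda$ with $0<|g|\le3R$, the numbers $|g_1|$, $|g_2|$, $|g_1+g_2|$ and $|g_1-g_2|$ are at least $R^{-3}$ away from $0$, $R$ and $2R$.*

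*Proof.* See Appendix A.5.

**Parameters.** Given $\eta$, we choose $\bar q$ small, then $\Lambda$ and $q_\pm$, then a large $R$ as in (b), and finally $\delta$ close to $1$. Put
$$\kappa=-\log\delta,\quad\gamma=R^{-3},\quad\rho=R^{-5},\quad c=R^{-6},\quad\varepsilon=e^{-R},\quad J=\lceil e^{R^3}\rceil.$$
Let $b$ and $S$ be the even integers nearest to $R^4$ and $c/\kappa$. Let
$$T=\lfloor(R+c)/\kappa\rfloor,\qquad T'=T+\lfloor\gamma/(10\kappa)\rfloor.$$

*Constants*, including those in $O(\cdot)$, depend on neither $R$ nor $\delta$. A term $O_R(1)$ may depend on $R$ but not on $\delta$. *Scaled* distance is distance multiplied by $\kappa$.

**Locations.** A machine's *box* is the smallest rectangle of cells, with sides parallel to the original axes, that contains its frame and chamber in its interior. Its sides have length $S/2+O_R(1)$. The mouth of machine $A$ is within $O_R(1)$ of the northeast corner $n_A$ of its box, and the seed is within $O_R(1)$ of the southwest corner.

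Divide a basis of $\Lambda$ by $\kappa$ and round it to integer vectors. Place translated machines with their corners $n_A$ on the resulting lattice. All agents follow the script through period $T$. The scaled spacing between machines is bounded below by a positive constant, while $c$ is small. Each machine therefore finishes before any other can affect it.

**Lemma 4.** *Fix $q\in[q_-,q_+]$ and targets $\Theta_j\in[M,M+\rho]$. There are firing probabilities, continuous in $(q,\Theta)$, such that (1) holds and each machine succeeds with probability $q$ in state $H$. Moreover:*

*(a) $\log K$ lies between two positive constant multiples of $R^3$.*

*(b) Every outcome other than success has likelihood ratio in $[1/2,1]$.*

*(c) $(\mathbb P_L-\mathbb P_H)(\omega=0)$ and $(\mathbb P_L-\mathbb P_H)(\omega=1)$ are at least a positive constant times $1/b$.*

*(d) In state $L$ the seed fires with probability at most $\bar q/(M-1)$.*

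*Proof.* See Appendix A.6.

Let $\sigma_i$ be the period in which agent $i$ is triggered in her waiting process, with $\sigma_i=\infty$ if this does not happen by $T$. Let $f_A(x)$ be the date at which $x$ would adopt if $A$ succeeded, no other seed fired, and the script ran forever. Let $\pi_Ax$ be the cell of $A$'s box nearest to $x$.

**Lemma 5 (Floods).**

*(a) For $x$ outside all boxes,*
$$f_A(x)=f_A(\pi_Ax)+|x-\pi_Ax|=S+|x-n_A|+O_R(1).$$
*Also, $\sigma_x=\min\{f_A(x):A\text{ succeeds}\}$ whenever either side is at most $T$, and $\mathbb E_H[\delta^{\sigma_x}]\ge\min_yW_q(y)-O(c)$.*

*(b) An agent in a box who is triggered by her own machine has $\sigma=O(S)$. Given an outcome of her own machine that does not trigger her,*
$$\mathbb E_H[\delta^{\sigma-t}\mid\omega]=\begin{cases}W_q^-(0)+O(c)&\text{for any }t\le2S,\\ W_q^-(0)+O(\varepsilon)&\text{for a sensor of row }k\text{ and }t=t_k,\\ e^{-c}W_q^-(\xi)+O(\varepsilon)&\text{for the seed and }t=0,\end{cases}$$
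*where $\xi=-(c/2,c/2)$.*

*(c) For agents outside boxes, and conditionally as in (b) for the others, $\mathbb P_H(\sigma=\infty)=O(\varepsilon)$. In state $L$, the probability of a success within scaled distance $2R$ of a given agent is $O(\varepsilon)$.*

*Proof.* See Appendix A.7.

## 5 Completing the Equilibrium

The script cannot run forever. A flood that arrives very late tells an agent that many nearer machines did not succeed, and at some point she will refuse to join it. We leave play after $T$ to a fixed point argument.

### 5.1 The Restricted Game

In the *restricted game*, agents follow the script through $T$. In periods $T+1,\ldots,T'$, an agent may adopt only if some neighbor has adopted in period $T$ or later. After $T'$ there is no restriction. Adoption moves at most one cell per period, so the restricted game has the following property.

> **(P)** Every adoption through $T'$, apart from those described in Proposition 1(a), occurs within scaled distance $R+\gamma/9$ of a successful machine.

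**Proposition 2.** *The restricted game has a periodic strategy profile, with firing probabilities as in Lemma 4, in which play after $T$ is optimal subject to the restriction, and top-type seeds and sensors are indifferent about firing. In this profile,*
$$W_q^-(0)=1-1/M+O(c)\qquad\text{and}\qquad\Theta_j=M+O(c).$$

*Proof.* See Appendix A.8.

The stem matters here. By the time the wave reaches the sensors, news from other machines is closer than it was in period $0$. Sensors therefore demand odds slightly above $M$, which is enough to make even the lowest types follow them.

### 5.2 Behavior after Deviations

Call a history *feasible* if it has positive probability under some play of the restricted game. After $T$, an agent with an infeasible history never adopts, with one exception.

A *crossing cell* is a cell $z$ outside all boxes with $f_A(z)=f_B(z)=T+1$ for two machines $A\ne B$. Their fronts meet at a right angle there (Appendix A.9). Thus $z$ has one neighbor $z_0$ with $f_A(z_0)=f_B(z_0)=T$, and two others, $w_A$ and $w_B$, with $f_A(w_A)=f_B(w_B)=T$.

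If both machines succeed and $w_A$ delays, $z$ cannot detect the delay, and her later behavior may inform $w_A$. We mask this information with noise. Let $\nu_A$ be the law of $z$'s adoption date in the waiting process of $w_A$, given state $L$, $\sigma_{w_A}=T$, and the success of both machines. Define $\nu_B$ symmetrically.

The exception is as follows. If the only adoption $z$ has seen through $T$ is that of $z_0$, in period $T$, then she adopts at an independent random date with law $\nu=(\nu_A+\nu_B)/2$. This history is infeasible. It also does not arise in the processes that define $\nu_A$ and $\nu_B$, so the definition is not circular.

### 5.3 Incentives

Consider the profile of Proposition 2, completed in this way.

**Proposition 3 (No Delay).** *An agent triggered in a period $t\le T$ has odds at least $1$, and adopting at once is optimal for her.*

*Proof.* See Appendix A.9.

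**Proposition 4 (No Haste).** *No agent gains by adopting at a history where the restricted game forbids it.*

*Proof.* See Appendix A.10.

**Proof of Theorem 1.** By Propositions 3 and 4, each agent has a best response that obeys the rules of the restricted game. By Proposition 2, the profile is then an equilibrium.

In state $H$, agent $i$ has failed to adopt by $T$ with probability $O(\varepsilon)$. In state $L$, she adopts by $T$ only if the seed of her box fires or a machine within scaled distance $2R$ succeeds. This has probability at most $\bar q/(M-1)+O(\varepsilon)$. Since she adopts only at odds of at least $1$,
$$\mathbb P_L(T<\tau_i<\infty)\le\mathbb P_H(T<\tau_i<\infty)=O(\varepsilon).$$
Hence $p_i\ge1-\eta$ when $\bar q$ is small and $R$ is large.

Conversely, she adopts whenever the nearest machine succeeds. In state $L$ this has probability $q/K$, which Lemma 4(a) bounds below independently of $\delta$. This gives $\eta'$. ∎

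## 6 Related Literature

The closest paper is Hann-Caruthers, Pan and Tamuz (2024), from which we take the model and the question. Their impossibility theorem covers the line and all trees with finitely many branch points. It rests on the observation that a wave on a line survives only if every agent along it cooperates, and that such a product event carries bounded information. Our wave needs only one agent from each row. Their positive results require either a directed regular tree or degrees tending to infinity. Theorem 1 shows that learning needs neither exponential growth nor large degrees. Their positive results are stronger in another respect, since they cover all symmetric equilibria or all equilibria, whereas we construct one.

Chamley and Gale (1994) and Chamley (2004) study strategic delay when everyone observes everyone. Our sensors, like their investors, reveal just enough information to leave the marginal adopter indifferent. A machine combines rows into a conjunction of disjunctions, the same shape (up to negation) as the tribes function of Ben-Or and Linial (1985).

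Learning on lattices has been established in other models. In Mossel, Sly and Tamuz (2015), agents can revise their actions in every period. In Arieli and Mueller-Frank (2019), the order of moves is exogenous and links are random. Sugano (2026) obtains learning with an exogenous order on a deterministic network designed for the signal structure. In our setting the network is given, each agent acts at most once, and she chooses when.

## 7 Conclusion

The barrier to learning on the line disappears on the grid. Patient agents can use the second dimension to pool signals, to hide intermediate results, and to remove each other's reasons to wait.

Our argument has three limits. It does not cover signals that violate Assumption 1: the atom confines firing to one type, and $mM\ge1$ makes all types willing to build walls and relay waves. The equilibrium is periodic, and we do not know whether a symmetric equilibrium can achieve learning. Finally, it is a Bayes–Nash equilibrium, as in the original question, and we do not claim that its off-path behavior survives refinements such as sequential equilibrium.

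## A Appendix

### A.1 Additional Notation

Within a $(u,v)$-rectangle whose sides have length at least $2$, the distance between two cells is $\max\{|\Delta u|,|\Delta v|\}$.

The *ring* of a cell is the cycle of eight cells at offsets
$$(-1,-1),\ (0,-2),\ (1,-1),\ (2,0),\ (1,1),\ (0,2),\ (-1,1),\ (-2,0).$$
An *arc* is a connected subset of the ring.

Distance to a machine $A$ means distance to $n_A$. In scaled coordinates, the points at distance $R$ from $A$ lie on four *front lines*, two with $u$ constant and two with $v$ constant.

Because $\delta$ is chosen last, any error that vanishes uniformly as $\delta\to1$ for fixed $R$ is absorbed into $O(\varepsilon)$.

### A.2 Proof of Lemma 1

Let $Z_s$ be the agent's posterior probability of $H$ minus that of $L$ in period $s$. This is a bounded martingale. In period-$t$ units, stopping at $\tau\ge t$ yields $\mathbb E[\delta^{\tau-t}Z_\tau]$. Under (a), this is at most $\mathbb E[Z_\tau]=Z_t$.

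Under (b), it is at most
$$\mathbb E[Z_\tau;\tau\le t']+\delta^{t'-t}\,\mathbb E[(1+Z_{t'})/2;\tau>t'].$$
The bound on the odds gives $\delta^{t'-t}(1+Z_{t'})/2\le Z_{t'}$. The payoff is therefore at most $\mathbb E[Z_{\tau\wedge t'}]=Z_t$. ∎

### A.3 Proof of Lemma 2

Let $d^*$ be the minimum of $d$ over the piston's column $u=3b+1$, and put $a=d^*-3b-1$. Every path in the frame from the seed to a piston cell with $u\ge8b$ crosses this column. From any cell of the column, the remaining distance is $u-3b-1$. This gives $d=a+u$ there. The other piston cells have $d\le d^*+5b\le a+20b$.

A path from the seed to that column needs at least $S-1$ steps to reach $u=0$, and it first does so with $|v|\le b+1$. It must then visit the upper wall at $u=b+1$ and at $u=2b-1$ before descending to $v\le2b$. Hence
$$d^*\ge(S-1)+(3b-1)+(b-2)+2b,\qquad\text{so}\qquad a\ge S+3b-5.$$

In the other direction, the cells $(b,\pm(4b+1))$ have $d\le S+3b+1$. So every wall cell has $d\le S+3b+1+\max\{u-b,b\}$. The stem, base and arm have $d\le S+11b$, which also gives $a\le S+12b$. Combining these bounds with the lower bound on $a$ proves the last claim. ∎

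### A.4 Proof of Proposition 1

Firing in row $k$ occurs at $t_k$, and its influence travels at most one cell per period. Therefore:

> **(I)** No sensor's firing affects a cell with first coordinate $u$ before period $a+\max\{u,u_1\}$.

**Proof of (a).** By Lemma 2 and (I), no worker $w$ is affected by a sensor through period $d(w)$. Non-workers ignore cues that adopt on time, so $w$ adopts at $d(w)$.

Suppose a sensor of row $k$ fires. The cells of $C_k$ imitate one another, so each adopts at $t_k$ plus her distance within $C_k$ from the nearest firing sensor. For $u\ge u_k+8b$, this distance is $u-u_k$. For the other cells it is at most $40b$; when $k=1$, cells behind the piston are reached through the gap below it. If no sensor of row $k$ fires, the earlier compartments have already adopted, and no non-worker is triggered again.

**Claim.** *The workers on the ring of a worker $w$ form an arc. If $w$ has a non-worker neighbor, then some such neighbor is adjacent to a worker on the ring. Likewise, for a cell of $C_k$ with $u<u_k+10b$, the cells of $C_k$ on her ring form an arc.*

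*Proof.* Within distance $2$ of $w$, the union of the frame's rectangles is the whole plane, a half-plane, a quadrant, or the complement of a quadrant. Any corner has two even coordinates and so is not a cell. Reflect so that membership is preserved when either coordinate decreases, and use offsets from $w$.

The cells $(-2,0)$, $(-1,-1)$ and $(0,-2)$ are workers. If $(2,0)$ is a worker, so is $(1,-1)$. If $(0,2)$ is a worker, so is $(-1,1)$. If $(1,1)$ is a worker, so is $(2,0)$ or $(0,2)$, since otherwise $(1,1)$ would be a corner. The workers thus form an arc.

If $(1,-1)$ or $(-1,1)$ is a non-worker, it is adjacent to the worker $(0,-2)$ or $(-2,0)$. Suppose both are workers and $(1,1)$ is not. Then the excluded region is a quadrant. It cannot contain both $(2,0)$ and $(0,2)$ without containing $w$, so $(1,1)$ is adjacent to a worker on the ring.

The corners of $C_k$, viewed as a region of integer points, have two odd coordinates in the range considered. They are not cells, so the same arc argument applies. ∎

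**Proof of (b).** First suppose $w=(u,v)$ is in the piston and within distance $20$ of row 1. Her predecessors adopt at $d(w)-1$. Each successor has another predecessor $(u,v\pm2)$, a worker who adopts at $d(w)$. The successor therefore adopts at $d(w)+1$, by rule 1 if she is a worker and by rule 2 otherwise.

For any other $w$, consider her waiting process when no sensor fires. This process is deterministic. A neighbor adopts at $d(w)-1$, so the arc of workers on her ring adopts by $d(w)+6$.

If $w$ has a non-worker neighbor, choose one, $z$, that is adjacent to a worker $w'$ on the ring. If $w'$ adopts off her date, $z$ follows by rule 1. If $w'$ adopts on her date, $z$ adopts by rule 2, because $w$ misses hers. Either way $z$ adopts by $d(w)+7$.

The arc of non-workers then adopts by $d(w)+12$. No sensor on the ring can ignore one of these adoptions as a cue, because by Lemma 2 her cue date is later than $d(w)+12$.

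Firing by sensors cannot affect $w$'s neighbors by that period. For $w$ outside the piston this follows from Lemma 2 and (I). For $w$ in the piston it follows from $d(w)<t_1$ and her distance from row 1. So the same dates obtain however the sensors fire.

**Proof of (c).** First let the relay have $u<u_k+10b$. A neighbor in $C_k$ adopts by $t_k+40b$. By the Claim, all cells of $C_k$ on her ring adopt within seven more periods, which is before $t_{k+1}-1$. Until then, the only adoptions that affect $C_k$ from outside are those of workers and of the predecessors of row $k$. These have fixed dates. So her neighbors' dates depend only on who fires in row $k$.

Now let $u\ge u_k+10b$, so that $k<J$. Her worker neighbors have fixed dates, and her predecessors in the chamber adopt at $a+u-1$. A successor with second coordinate below $4b-1$ in absolute value has another predecessor in the chamber. She adopts at $a+u+1$, by rule 1 or, if she is a sensor, by rule 2.

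A successor $z$ with second coordinate $\pm(4b-1)$ is not a sensor, by parity. In that case the relay's other successor adopts at $a+u+1$. The cell $(u+2,v)$ follows one period later, by rule 1 or 2, and $z$ adopts at $a+u+3$. ∎

### A.5 Proof of Lemma 3

Fix $q\in(0,\bar q)$, and let $\Lambda_0=s\mathbb Z^2\cup\big(s\mathbb Z^2+(s/2,s/2)\big)$.

Seen from a point $x$, each of the two square lattices splits into four quadrants. The distances from $x$ to the points of a quadrant are $s(r+i+j)$ for $i,j\ge0$, with some offset $r$. If $(y_1,y_2)\in[0,1)^2$ is the position of $x$ within a square of that lattice, in units of $s$, the four offsets are
$$y_1+y_2,\qquad 1+y_1-y_2,\qquad 1-y_1+y_2,\qquad 2-y_1-y_2.$$
Their mean is $1$, and they all equal $1$ only at the center of the square. No point is a center for both lattices. So the eight offsets $r_1,\ldots,r_8$ have mean $1$ and are not all equal.

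Let $Y_n$ be the least value of $i+j$ among marked points of quadrant $n$. These variables are i.i.d. Let $N$ minimize $Y_n$, with ties broken uniformly. By symmetry, $N$ is uniform and independent of $Y=\min_nY_n$. Strict convexity gives
$$W_q(x)\ge\mathbb E\big[e^{-s(Y+r_N)}\big]=\mathbb E[e^{-sY}]\cdot\tfrac18\sum_ne^{-sr_n}>e^{-s}\,\mathbb E[e^{-sY}].$$

The right side equals $W_q^-(0)$. Indeed, $\mathbb Z^2\setminus\{0\}$ splits into four rotations of $\{i\ge1,j\ge0\}$, each with offset $1$, and the origin is a center for the other lattice.

Choose $s$ so that $W_q^-(0)=1-1/M$. Since $W_q$ is continuous and periodic, its minimum exceeds $1-1/M$. Both $W$ and $W^-$ are continuous and strictly increasing in $q$, so (a) holds for $q_-<q<q_+$ close to $q$. It continues to hold for nearby lattices, because a linear map close to the identity changes all distances by factors close to $1$.

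For (b), consider one of the four linear forms and an integer vector $k\ne0$. Among bases in a bounded set, those for which the form has absolute value at most $|k|^{-2}$ at the lattice point with coordinates $k$ have measure $O(|k|^{-3})$. This is summable. By the Borel–Cantelli lemma, we can choose a nearby $\Lambda$ on which all four forms have absolute value at least a positive constant times $|g|^{-2}$. This gives the separation from $0$ for large $R$.

The separation from $R$ and $2R$ excludes from $[R_0,R_0+1]$ at most $O(R_0^2)$ intervals, each of length $O(R_0^{-3})$. For large $R_0$, some $R$ remains. ∎

### A.6 Proof of Lemma 4

In this proof, $o(1)$ refers to $R\to\infty$ and is uniform in the row and the targets. We proceed by induction on $k$, maintaining $\lambda_k\ge M$ and $\log\lambda_k=O(R^3)$.

Let row $k$ have $n$ sensors, so $b<n<4b$. Put $Y_j=\log(M\lambda_k/\Theta_j)$ and $y_j=-\log\mu_j$. Equation (1) says $\sum_{i\ne j}y_i=Y_j$. Its solution is
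$$y_j=\frac{\sum_iY_i}{n-1}-Y_j=\frac{\log\lambda_k}{n-1}+O(\rho)=(1+o(1))\frac{\log\lambda_k}{n},$$
where we used $\rho b\to0$. Thus $y_j$ is positive and $O(1/R)$.

If $j$ fires with probability $\varphi_j$ in state $L$, she fires with probability $M\varphi_j$ in state $H$. So $\mu_j=(1-M\varphi_j)/(1-\varphi_j)$, which gives $\varphi_j=(1+o(1))y_j/(M-1)$. The top type implements this by firing with probability $\varphi_j/\mathbb P_L(\ell=M)\in(0,1)$.

Let $h_k$ and $l_k$ be the probabilities in states $H$ and $L$ that row $k$, when cued, stops the wave. Then
$$l_k=\lambda_k^{-(1+o(1))/(M-1)},\qquad\frac{h_k}{l_k}=\lambda_k^{-1+o(1)},\qquad\frac{\lambda_{k+1}}{\lambda_k}=1+\frac{l_k-h_k}{1-l_k}.$$
Hence there are constants $B\ge1$ and $c_1,c_2>0$ such that
$$c_1\lambda_k^{-B}\le\lambda_{k+1}/\lambda_k-1\le c_2\lambda_k^{-1/B}.$$
It follows that $\lambda_{k+1}^B\ge\lambda_k^B+c_1$ and $\lambda_{k+1}^{1/B}\le\lambda_k^{1/B}+c_2$. Since $J=\lceil e^{R^3}\rceil$, this closes the induction and proves (a).

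Outcome $k\ge1$ has likelihood ratio $\Theta_j\mu_j/M$ for any $j$ in row $k$. This lies between $1/2$ and $1-c_3/b$, for a constant $c_3>0$.

Let the seed fire with probability $\varphi_0$ in state $L$. The outcomes $1,\ldots,J$ together have probability at most $\varphi_0$ in state $L$, and hence also in state $H$. So in state $H$ a fired seed leads to success with probability at least $1-1/M$. The success probability therefore equals $q$ for a unique
$$\varphi_0\in[\,q/M,\ q/(M-1)\,].$$
For small $\bar q$, the top type can implement this, and outcome $0$ has likelihood ratio in $[1/2,1]$. This proves (b) and (d).

Finally, the two differences in (c) are $(M-1)\varphi_0$ and at least $\varphi_0l_1c_3/b$. Both $\varphi_0$ and $l_1$ are bounded below by positive constants. ∎

### A.7 Proof of Lemma 5

**Proof of (a).** The boundary of $A$'s box contains no worker or chamber cell. Project a path of the flood onto the box. Each step changes either the projection or the distance to the box, but not both. This gives $f_A(x)\ge f_A(\pi_Ax)+|x-\pi_Ax|$, and extending a path from $\pi_Ax$ gives equality.

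The flood leaves the mouth at $S+O_R(1)$. From $n_A$, every boundary cell is reached by a monotone path along the boundary. This gives the second formula.

Next we show that other machines do not obstruct the flood within scaled distance $2R$. Walk from $x$ toward $\pi_Ax$, reducing the distance at each step. While both coordinates differ, two steps are available. They cannot both enter boxes, for they would enter the same box, which would then contain the current cell. Once a coordinate agrees, the walk lies on a horizontal or vertical line through $A$'s box. By Lemma 3(b) and $c\ll\gamma$, it meets no other box.

Conversely, any adoption outside the boxes traces back to the mouth of a successful machine. This proves the formula for $\sigma_x$.

In state $H$, machines succeed independently with probability $q$. We have $\delta^S\to e^{-c}$, and dates after $T$ contribute $O(\varepsilon)$. The bound on $\mathbb E_H[\delta^{\sigma_x}]$ follows.

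**Proof of (b).** The events in Proposition 1(a) end by $S+O_R(1)$, and a flood covers its own box within $O(S)$ further periods.

Now suppose the agent's own machine $A$ does not trigger her. She is joined to $n_A$ by a path of $O(S)$ cells that have not adopted, running around the frame and, if necessary, through the mouth. For a sensor, the path has length $O_R(1)$. The seed is similarly within $O_R(1)$ of the southwest corner, whose scaled position relative to $n_A$ tends to $\xi$. Apply (a) just outside these corners, with $A$ excluded.

**Proof of (c).** The numbers of machines within scaled distances $R-1$ and $2R$ are both of order $R^2$. In state $H$, the former all fail to succeed with probability at most $(1-q_-)^{c_4R^2}$, for a constant $c_4>0$, even if one is excluded. In state $L$, each machine succeeds with probability $q/K$. Lemma 4(a) and a union bound finish the proof. ∎

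### A.8 Proof of Proposition 2

We use Glicksberg's (1952) theorem: a correspondence with closed graph and nonempty convex values, from a nonempty compact convex subset of a locally convex Hausdorff space to itself, has a fixed point.

**Strategies.** Modulo translations of the machine lattice, there are finitely many classes of agents. A *plan* assigns an action to each feasible history after $T$, subject to the restriction. Plans form a compact metrizable space.

Following Milgrom and Weber (1985), describe a class's behavior by a joint law of type and plan, whose first marginal is the state-$L$ law of the type. Treat the top type as an isolated point of the type space. Let $\Sigma$ be the compact convex set of these profiles, with the weak topology. Consider
$$X=[q_-,q_+]\times\prod_j[M,M+\rho]\times\Sigma.$$
By Lemma 4, a point of $X$ determines play. Any event involving finitely many agents and periods depends on finitely many types and finitely many coordinates of plans. Its probability is therefore continuous on $X$. Discounting then makes payoffs continuous, jointly with the agent's own strategy.

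**Indifference.** Consider a cued top-type sensor $j$ in row $k$. Let $G$ be the event that no one else in her row fires. Let $\tau$ be her adoption date if she does not fire and otherwise follows the profile. Her gain from firing is a positive multiple of $\Theta_j\alpha_j-\beta_j$, where
$$\alpha_j=1-\mathbb E_H[\delta^{\tau-t_k}\mid G],\qquad\beta_j=1-\mathbb E_L[\delta^{\tau-t_k}\mid G]-r_j,$$
$$r_j=\frac{M\lambda_k\,\mathbb E_H[1-\delta^{\tau-t_k};G^c]-\mathbb E_L[1-\delta^{\tau-t_k};G^c]}{\mathbb P_L(G)}.$$
All probabilities here are conditional on her being cued. On $G^c$ we have $\tau\le t_k+40b$, so $r_j\to0$ uniformly as $\delta\to1$.

Similarly, a top-type seed's gain is $M\alpha_0-\beta_0$, with $\alpha_0=1-\mathbb E_H[\delta^\tau]$ and $\beta_0=1-\mathbb E_L[\delta^\tau]$. By Lemma 5, uniformly on $X$,
$$\frac{\alpha_j}{\beta_j}=1-W_q^-(0)+O(\varepsilon),\qquad\frac{\alpha_0}{\beta_0}=1-e^{-c}W_q^-(\xi)+O(\varepsilon).\tag{2}$$

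We also have, for a constant $c_5>0$,
$$c_5\,c\le W_q^-(0)-e^{-c}W_q^-(\xi)\le2c.\tag{3}$$
To see this, let $D_0$ and $D_\xi$ be the distances from $0$ and $\xi$ to the nearest marked point. Then $0\le c+D_\xi-D_0\le2c$. Fix $g\in\Lambda$ with both coordinates positive. With probability bounded away from zero, $g$ is the only marked point within distance $|g|+1$ of the origin. On that event $c+D_\xi-D_0=2c$.

**The fixed point.** Map $q$ to the point of $[q_-,q_+]$ nearest to $q+M-\beta_0/\alpha_0$. Map each $\Theta_j$ to the point of $[M,M+\rho]$ nearest to $\beta_j/\alpha_j$. Map each class's strategy to the set of optimal strategies after $T$ for an agent who does not fire. Glicksberg's theorem gives a fixed point.

If $\beta_0/\alpha_0>M$ there, then $q=q_-$, which contradicts (2), (3) and Lemma 3(a). The reverse inequality is excluded in the same way. So the seed is indifferent.

Now (2), (3) and $\varepsilon\ll c$ give $W_q^-(0)=1-1/M+O(c)$ and
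$$M<\beta_j/\alpha_j\le M+O(c)<M+\rho.$$
Hence $\Theta_j=\beta_j/\alpha_j$, and every top-type sensor is indifferent. ∎

### A.9 Proof of Proposition 3

**Agents inside a machine.** A worker triggered on schedule knows that the seed fired, and by Proposition 1(b) she will learn nothing more. Her odds stay at $\ell M\ge1$.

A relay in $C_k$ triggered by the wave can at most learn which sensors of row $k$ fired. A firing set containing $j$ has likelihood ratio at least $\Theta_j\ge M$. If she is herself a sensor, omitting her own factor $\mu<1$ only raises this ratio. Her odds therefore stay at least $mM\ge1$. Lemma 1(a) applies in both cases.

**Agents reached by a flood.** Let $w$ be any other agent triggered at $t\le T$. She knows that some machine succeeded. Her observations through $T$ depend only on the outcomes of the $O(R^2)$ machines within scaled distance $2R$, which are independent given the state. By Lemma 4, her odds given these observations are at least
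$$mK2^{-O(R^2)}\ge R^4.\tag{4}$$
If she is a seed or a sensor, omitting her own factor again only helps.

If $t\le T-\gamma/(10\kappa)$, Lemma 1(b) applies with $t'=T$, because $1/(1-\delta^{T-t})=O(R^3)$. So suppose $t>T-\gamma/(10\kappa)$.

Call a machine *near* a cell if their scaled distance is within $\gamma/3$ of $R$. Lemma 3(b) and $c\ll\gamma$ have three consequences.

- A cell with a near machine is at scaled distance at least $\gamma/2$ from every box.
- Parallel front lines of machines near the same cell are at least $\gamma$ apart, up to rounding. So at most two machines are near a cell, and their front lines there are perpendicular.
- If two machines are near, the cell is not within three steps of a horizontal or vertical line through either box. Otherwise that machine would have front lines of both directions within $\gamma/3+O(c)$ of the cell, contradicting the separation.

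In the case of two near machines, Lemma 5(a) then shows that both arrival functions are locally affine, with perpendicular gradients.

Let $A$ be a successful machine with $f_A(w)=t$. It is near $w$.

*Case 1: $A$ is the only near machine.* In the restricted game, if $w$ has not adopted by $T$, then no machine within scaled distance $R+\gamma/3$ has succeeded. By (P), no cell within two steps of $w$ then adopts by $T'$.

So in $w$'s waiting process, each neighbor who has not adopted by $T$ has, through $T'$, either an infeasible history or an empty one. None is a crossing cell. Hence none adopts in periods $T+1,\ldots,T'$. The bound (4) persists through $T'$, and Lemma 1(b) applies.

*Case 2: another machine $B$ is near.* Orient the plane so that, locally and up to additive constants, $f_A=x_1+x_2$ and $f_B=x_1-x_2$. The west and south neighbors of $w$ adopt by $t-1$. Her north and east neighbors each have a neighbor other than $w$ with $f_A=t$. If $t<T$, they adopt by $T$, and (4) and Lemma 1(a) apply.

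Let $t=T$, and let $z$ be the north or east neighbor. Suppose $z$ has not adopted by $T$. She has seen an adoption, but not that of $w$. In the restricted game this is possible only if $B$ is the sole source, $f_B(z)=T+1$, and exactly her west and north neighbors have adopted.

The east neighbor's west neighbor is $w$. Her history is therefore infeasible and is not the exceptional one, so she never adopts. The same is true of the north neighbor unless she is a crossing cell. If she is not, $w$ learns nothing after $T$, and Lemma 1(a) applies.

Finally, suppose the north neighbor $z$ is a crossing cell, so that $w=w_A$. All of $w$'s neighbors have $f_B>T$. Given the state, her observations through $T$ are thus independent of $B$'s outcome. Her only further information is $z$'s adoption date.

If $B$ does not succeed, this date has law $\nu$. So in state $H$ its law is at least $(1-q)\nu$. In state $L$ its law is a mixture of $\nu$ and $\nu_A$, which is at most $2\nu$. Whatever $w$ observes, her odds remain at least $R^4(1-q)/2\ge1$. Lemma 1(a) applies. ∎

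### A.10 Proof of Proposition 4

**Periods after $T$.** At a forbidden history in periods $T+1,\ldots,T'$, the agent has seen nothing but cues adopting on time. Let $\Omega$ be the set of outcomes of her own machine that agree with these observations and do not trigger her. For an agent outside all boxes, let $\Omega$ be the sure event.

By Lemma 5(c), the history has probability $O(\varepsilon)\mathbb P_H(\Omega)$ in state $H$. By (P) and Lemma 5(c), it has probability at least $(1-O(\varepsilon))\mathbb P_L(\Omega)$ in state $L$. Each outcome in $\Omega$ has likelihood ratio at most $1$, or $\Theta_j/M\le2$ for a sensor's own row. So her odds are $O(\varepsilon)<1$.

**Periods through $T$.** Call a history *quiet* if the agent has not been triggered. Her cues either all adopt on time or all miss their dates. Her quiet histories therefore form at most three chains. One starts in period $0$. The other two start just after her first cue date, according to whether that cue adopted. Every chain starts by period $2S$.

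By Proposition 3, we may assume that she adopts when triggered. Consider a strategy that also adopts at some history in a chain. If her odds there are below $1$, never adopting from that history is better. Otherwise, starting from the beginning of the chain, she adopts with certainty and always at odds of at least $1$. By optional stopping, adopting at the start of the chain is then at least as good.

It therefore suffices to show that the top type weakly prefers waiting at the start of each chain. For a seed, and for a cued sensor, this is the indifference in Proposition 2. In the remaining cases, we compare adopting at once with adopting at $\sigma$.

For an agent outside all boxes, Lemma 5 shows that waiting yields at least $M\min_yW_q(y)-O(c)$. By Lemma 3(a), this exceeds $M-1$.

For an agent in a box, the start of a chain reveals that her machine's outcome lies in some set $\Omega$. We sum the gain from waiting over these outcomes, in current-period units. An outcome that triggers her does so within $O(S)$ periods and contributes at least $-O(c)\mathbb P_H(\omega)$. By Lemma 5 and Proposition 2, any other outcome contributes
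$$\mathbb P_L(\omega)(1-O(\varepsilon))-M\,\mathbb P_H(\omega)\big(1/M+O(c)\big).$$
The total gain is thus at least
$$\sum_{\substack{\omega\in\Omega\\ \omega\text{ does not trigger her}}}\big(\mathbb P_L(\omega)-\mathbb P_H(\omega)\big)-O(c).\tag{5}$$

By Lemma 4(b), every term is nonnegative, except possibly the term for a sensor's own row. That outcome has likelihood ratio $\Theta_j/M=1+O(c)$, so its term is absorbed in the error.

If the chain starts in period $0$ or after a missed cue, the sum includes $\omega=0$. Otherwise she is not a sensor and has seen a worker adopt on time, and the sum includes $\omega=1$. By Lemma 4(c), either term is at least a positive constant times $1/b$. Since $1/b$ is of order $R^{-4}$ and $c=R^{-6}$, the gain (5) is positive. ∎
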